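# Exotic Stein fillings of singularity links: a short proof via winding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmedov and Ozbagci proved that every finitely presented group is the fundamental group of infinitely many homeomorphic, pairwise non-diffeomorphic Stein fillings of the link of some surface singularity. We give a short proof. From a canonical pencil on a product of two curves we build one filling with the prescribed group and $c_1=0$. Conjugating a chain relation in its monodromy by the $k$-th power of a Dehn twist gives a filling whose first Chern class has divisibility $k$.

## 1. Introduction

**Theorem.** *For all integers $n\ge1$ and $s\ge0$ there is an isolated complex surface singularity with the following property. For every group $G$ presented with $n$ generators and $s$ relators, the link, with its canonical contact structure, has infinitely many Stein fillings with fundamental group $G$ that are homeomorphic and pairwise non-diffeomorphic.*

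**Previous results.** Akhmedov, Etnyre, Mark and Smith [AEMS] found the first infinite families of exotic Stein fillings. Akhmedov and Ozbagci treated singularity links, first for the trivial group and for $\mathbb Z\oplus\mathbb Z_m$ [AO1], and then for all finitely presented groups [AO2, Theorem 1]. Akbulut and Yasui [AY] gave examples with $b_2=2$. Yasui [Y] realized all finitely presented groups by another method, but without the conclusion that the boundary is a singularity link.

To my knowledge, the only previous proof of the full statement is that of [AO2]. It builds closed Lefschetz fibrations by Luttinger surgeries and symplectic sums, keeping track of sections and of a torus. It then performs knot surgery with a family of fibered knots and computes Seiberg–Witten invariants. Finally it removes a fiber and some sections, and shows that both the homeomorphisms and the smooth distinctions survive this removal.

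**What is new.** The proof below needs none of these steps. The fillings come from a single family of factorizations, equation (3), and they are told apart by the divisibility of $c_1$. No gauge-theoretic invariant is computed, and gauge theory enters only through the adjunction inequality for Stein domains.

The statement is also slightly stronger than [AO2, Theorem 1]. Our singularity depends only on $n$ and $s$, whereas the one in [AO2] depends on the syllable lengths of the relators. We neither use nor reprove the companion result on closed manifolds, [AO2, Theorem 2].

**Borrowed ideas.** Killing elements of $\pi_1$ with conjugates of a relation comes from [ABKP, K]; see [AB] for a spin version. Partial conjugation and its effect on the canonical class go back to [ADK]. The fact that vanishing cycles have winding number zero is central to [PS]. Combining a piece bounded by a homology sphere with the adjunction inequality follows [AY, Y], and [Y] also uses partial conjugation.

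## 2. Standard tools

Surfaces are oriented, curves on them are simple and closed, and intersections are transverse. We write $t_a$ for the right-handed Dehn twist about $a$. Mapping classes fix the boundary pointwise. For a compact connected surface $F$ with nonempty boundary, $\Delta$ denotes the product of the twists about all boundary components. It is central in the mapping class group.

A *chain* consists of four curves $a_1,\dots,a_4$ such that consecutive curves meet once and the other pairs are disjoint.

**(T1) Dehn twists** [FM]. We have $\psi t_a\psi^{-1}=t_{\psi(a)}$. If $a$ and $b$ meet once, then $t_at_b(a)=b$. A regular neighborhood $M$ of a chain has genus two and connected boundary, and $(t_{a_1}t_{a_2}t_{a_3}t_{a_4})^{10}=t_{\partial M}$.

**(T2) Winding numbers** [HJ]. A *framing* of $F$ is a nowhere zero vector field. It gives each oriented curve $c$ an isotopy invariant winding number $w(c)\in\mathbb Z$, which changes sign with the orientation. With the appropriate sign convention for the algebraic intersection number,
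$$w(t_a^k(c))=w(c)+k\langle c,a\rangle\,w(a).$$
The winding numbers of the three oriented boundary curves of a pair of pants add up to $-1$.

**(T3) Lefschetz fibrations** [LP, AkO, P]. Let $\phi=t_{v_1}\cdots t_{v_p}$, where each $[v_i]$ is nonzero in $H_1(F)$. The corresponding Lefschetz fibration $X$ over the disk is a Stein filling of the contact structure supported by the open book $(F,\phi)$. It is obtained from $F\times D^2$ by attaching a 2-handle along each $v_i$, so
$$\pi_1X=\pi_1F/\langle\langle v_1,\dots,v_p\rangle\rangle,\qquad H_2(X)=\Big\{(n_i)\in\mathbb Z^p:\sum n_i[v_i]=0\Big\}.$$
The value of $c_1(X)$ on $(n_i)$ is $\sum n_iw(v_i)$; see [G, Proposition 2.3] and [EO, §3]. Any framing may be used here, since changing it changes $w$ by a class in $H^1(F)$.

**(T4) Adjunction inequality** [LM, AM]. A smoothly embedded closed connected surface $\Sigma$ of genus $g\ge1$ in a Stein domain $X$ satisfies $\Sigma\cdot\Sigma+|\langle c_1(X),\Sigma\rangle|\le 2g-2$.

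**(T5) Freedman's theorem** [Fr, B]. Let $N,N'$ be compact, oriented, simply connected smooth 4-manifolds with homology sphere boundaries and isomorphic intersection forms. Then every orientation-preserving diffeomorphism $\partial N\to\partial N'$ extends to a homeomorphism $N\to N'$.

**(T6) Milnor open books** [CNP, Theorem 3.9]. Let $(V,0)$ be an irreducible isolated surface singularity. Let $z:(V,0)\to(\mathbb C,0)$ be holomorphic, with no critical points on $V\setminus0$. Then the open book $\arg z$ on the link supports the canonical contact structure. By Giroux's theorem, an open book determines the contact structure it supports up to isotopy.

**(T7) Picard–Lefschetz theory** [L, GS, AGV]. A generic pencil of hyperplane sections of a smooth projective surface $S$ is a Lefschetz pencil. A smooth member $\hat F$ is connected, and $\pi_1\hat F\to\pi_1S$ is onto. Let $F$ be $\hat F$ minus small open disks about the base points. A distinguished system of vanishing paths expresses $\Delta$ as the product of the twists about the vanishing cycles in $F$. Finally, a small Morsification of the germ $x^2+y^5$ has a distinguished system of paths whose four vanishing cycles form a chain.

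## 3. The pencil and the singularity

Let $\Phi_n$ be the free group of rank $n$.

**Lemma 1.** *There are a framed surface $F$, an epimorphism $\sigma:\pi_1F\to\Phi_n$, and a factorization $\Delta=t_{v_1}\cdots t_{v_p}$ such that:*

1. *four of the $v_i$ form a chain $a_1,\dots,a_4$;*
2. *every $v_i$ lies in $\ker\sigma$, is nonzero in $H_1(F)$, and has $w(v_i)=0$.*

*Proof.* Let $C$ be a smooth plane curve of degree $d\ge8$ and genus at least $n$, and put $S=C\times C$. The canonical bundle $K_S=\mathcal O(d-3,d-3)$ is very ample, and we use it to embed $S$ in a projective space $\mathbb P^r$.

Choose affine coordinate functions $x$ on the first factor and $y$ on the second that form local coordinates centered at a point $o\in S$. Since $d-3\ge5$, we can write $x^2+y^5=\alpha_0/\beta_0$, where $\alpha_0,\beta_0$ are holomorphic 2-forms on $S$ and $\beta_0(o)\ne0$. Perturb them slightly to forms $\alpha,\beta$ spanning a Lefschetz pencil, with $D=\{\beta=0\}$ smooth. Put
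$$f=\alpha/\beta:S\setminus D\to\mathbb C .$$

Near $o$, the function $f$ is a Morsification of $x^2+y^5$. Choose a regular value near $0$ and four paths from it giving a chain, as in (T7). Move these paths off the other critical values and complete them to a distinguished system. This gives $F\subset\hat F$ and a factorization of $\Delta$ satisfying (1).

Let $\sigma$ be a composite of surjections
$$\pi_1F\to\pi_1\hat F\to\pi_1S\to\pi_1C\to\Phi_n,$$
the first two induced by inclusion. Each $v_i$ bounds a disk in $S$, so it lies in $\ker\sigma$.

If $v_i$ were null-homologous in $F$, it would bound a subsurface of $\hat F$ containing no base point. The corresponding singular member of the pencil would then have a component disjoint from $D$. This is impossible, because $D$ is a hyperplane section.

Define a holomorphic vector field $\zeta$ on $S\setminus D$ by $\iota_\zeta\beta=df$. It is tangent to the fibers of $f$ and vanishes only at critical points, so it frames every regular fiber. On a ball about a critical point, choose coordinates with $f=\text{const}+z_1z_2$. There $\beta=h\,dz_1\wedge dz_2$ with $h$ nowhere zero, and
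$$h\zeta=z_1\partial_{z_1}-z_2\partial_{z_2}.$$
The vanishing cycle $\theta\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2)$ therefore has tangent vector $ih\zeta$. Since $h$ has no zero on the ball, its winding number is $0$. This integer stays constant as the cycle is transported along its vanishing path, so $w(v_i)=0$. ∎

**Lemma 2.** *For this surface $F$ and every $m\ge1$, the open book $(F,\Delta^m)$ supports the canonical contact structure on the link of an isolated surface singularity $V_m$.*

This is well known (compare [AO1]). Here is a direct proof.

*Proof.* Let $A\subset\mathbb C^{r+1}$ be the affine cone over $\hat F\subset\mathbb P^r$. Let $\ell$ be the linear form corresponding to $\beta$. It cuts out the base points on $\hat F$ transversely. Set
$$V_m=\{(q,z)\in A\times\mathbb C:\ z^m=\ell(q)\}.$$
The $\mathbb C^*$-bundle $A\setminus0\to\hat F$ has local coordinates $(\lambda,u)$, with $\lambda\in\mathbb C^*$ and $u$ a coordinate on $\hat F$, in which $\ell=\lambda$ or, near a base point, $\ell=\lambda u$. So $d\ell\ne0$ on $A\setminus0$. Hence $V_m\setminus0$ is smooth and $z$ has no critical point on it. The action $(q,z)\mapsto(t^mq,tz)$, $t>0$, identifies the link with $V_m\cap\{|q|=1\}$ and preserves $\arg z$.

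For $m=1$ the link is a circle bundle over $\hat F$. Each open page of $\arg z=\arg\ell$ projects diffeomorphically onto $\hat F$ minus the base points. Away from the binding, rotating the circle fibers gives a flow transverse to the pages with trivial return map. Near a binding component, replace its generator $\partial_{\arg\lambda}$ by
$$(1-\tau)\,\partial_{\arg\lambda}+\tau\,\partial_{\arg u},$$
where $\tau=\tau(|u|)$ equals $1$ near $u=0$ and decreases to $0$. This flow is meridional near the binding, and its return map $u\mapsto e^{2\pi i\tau(|u|)}u$ is a right-handed twist. So the open book is $(F,\Delta)$.

For general $m$, the link is the $m$-fold cyclic cover of this one, branched along the binding, and $\arg z$ is the open book $(F,\Delta^m)$. The link is connected, so the germ is irreducible. Now apply (T6). ∎

## 4. Proof of the theorem

Fix the data of Lemma 1. Let $M\subset F$ be a regular neighborhood of the chain, and put $Q=t_{a_1}t_{a_2}t_{a_3}t_{a_4}$. The curves $a_i$ normally generate $\pi_1M$, and their classes form a basis of $H_1(M)$.

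Let $e\subset M$ be the band sum of $a_1$ and $a_3$ along an arc of $a_2$, so that $a_1,a_3,e$ bound a pair of pants. Then $[e]=\pm[a_1]\pm[a_3]$, and $w(e)=\pm1$ by (T2). Hence, for every curve $c$ that misses $a_1$ and meets $a_3$ once,
$$w(t_e^k(c))=w(c)\pm k\qquad(k\in\mathbb Z),\tag{1}$$
with a sign independent of $k$.

Since $\pi_1F$ is finitely generated and $\Phi_n$ is finitely presented, $\ker\sigma$ is normally generated by finitely many elements, say $s_0$ of them. Put $\nu=s_0+s$ and $m=44+\nu$. Our singularity is $V_m$, which depends only on $n$ and $s$.

Now let $G$ have $n$ generators and $s$ relators. Let $\rho:\pi_1F\to G$ be $\sigma$ followed by the quotient map. Then $\ker\rho$ is normally generated by $\nu$ elements $\gamma_1,\dots,\gamma_\nu$.

Call a curve *good* if it lies in $\ker\rho$, is nonzero in $H_1(F)$, and has winding number $0$. A *good word* is a product of right-handed twists about good curves. All the $v_i$ are good.

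If $a$ and $c$ are good, so is $t_a(c)$. Indeed, it is obtained from $c$ by inserting conjugates of $a^{\pm1}$, it is the image of $c$ under a diffeomorphism, and its winding number is $0$ by (T2).

### Step 1. Representing the relators by good curves

*For each $j$ there is a good curve $b_j$ that meets $a_3$ once and represents the conjugacy class of $\gamma_j$ in*
$$\pi_1(F/M)=\pi_1F/\langle\langle a_1,\dots,a_4\rangle\rangle.$$

Cut $F$ along $a_1$ and $a_3$, and cap the four new boundary circles with disks. In the resulting surface $F'$, the subsurface $M$ has become a disk $M'$, and $F'/M'=F/M$. Join the centers of the two $a_3$-caps by a path whose image in $F/M$ is a loop representing $\gamma_j$.

A path between distinct interior points of a surface is homotopic, relative to its ends, to an embedded arc. (Put it in general position and push the crossings off one end, one at a time.) After an isotopy, our arc misses the $a_1$-caps and meets the $a_3$-caps in radii ending at matching points. It then closes up to a curve $b\subset F$ that misses $a_1$, meets $a_3$ once, and represents $\gamma_j$ in $F/M$.

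By (1), some $b_j=t_e^k(b)$ has winding number $0$. The twist $t_e$ fixes $a_3$ and is supported in $M$, so $b_j$ still meets $a_3$ once and still represents $\gamma_j$ in $F/M$. The first property makes $b_j$ nonzero in homology. The second puts it in $\ker\rho$, because $\rho$ factors through $\pi_1(F/M)$. So $b_j$ is good.

In particular, $a_1,\dots,a_4,b_1,\dots,b_\nu$ normally generate $\ker\rho$.

### Step 2. A factorization of $\Delta^m$

*If $c$ is one of the $a_i$ or $b_j$, then $t_c^{-1}\Delta$ equals a good word.*

Since $\Delta$ is central, the factorization of Lemma 1 can be permuted cyclically to begin with $t_{a_i}$. This proves the claim for $a_i$. For $b_j$, conjugate the good word for $t_{a_3}^{-1}\Delta$ by $t_{a_3}t_{b_j}$. This map preserves good curves and sends $a_3$ to $b_j$.

The word $U=Q^{11}t_{b_1}\cdots t_{b_\nu}$ consists of $m$ such twists $t_c$. As $\Delta$ is central, $U^{-1}\Delta^m$ is a product of $m$ factors $t_c^{-1}\Delta$, and so equals a good word. Therefore
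$$\Delta^m=Q^{10}\cdot Q\cdot W,\tag{2}$$
where $W$ is a good word containing every $t_{b_j}$.

### Step 3. The fillings

For $k\ge1$, let $Q_k$ be the word $Q$ with each $a_i$ replaced by $t_e^k(a_i)$. By (T1), $Q^{10}=t_{\partial M}$ commutes with $t_e$. So $Q_k^{10}=Q^{10}$ in the mapping class group of $M$, and (2) gives
$$\boxed{\ \Delta^m=Q_k^{10}\cdot Q\cdot W.\ }\tag{3}$$

Let $X_k$ be the Lefschetz fibration defined by (3). All its vanishing cycles are nonzero in $H_1(F)$. By (T3) and Lemma 2, $X_k$ is a Stein filling of the canonical contact structure on the link of $V_m$.

Each vanishing cycle is good or lies in $M$, so it belongs to $\ker\rho$. The vanishing cycles include all the $a_i$ and $b_j$, which normally generate $\ker\rho$. Hence $\pi_1X_k\cong G$.

### Step 4. The $X_k$ have finitely many homeomorphism types

Let $N_k$ be the Lefschetz fibration with fiber $M$ and word $Q_k^{10}Q$. By (T3), it is simply connected and $b_2(N_k)=44-4=40$.

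Its boundary is the open book $(M,Q^{11})$, whose first homology is the cokernel of $Q_*^{11}-1$ on $H_1(M)$. Since $Q^{10}=t_{\partial M}$ acts trivially on $H_1(M)$, this is also the first homology of the open book $(M,Q)$. That open book is a plumbing of four Hopf bands, so it gives $S^3$. Thus $\partial N_k$ is a homology sphere, and the intersection form of $N_k$ is unimodular of rank $40$. There are only finitely many such forms up to isomorphism [MH, Chapter II].

Split the base of $X_k$ into two half-disks $D_1,D_2$, with $D_1$ containing exactly the $44$ critical values of $Q_k^{10}Q$. Their vanishing cycles lie in $M$. So $X_k=N_k\cup Z$, where $Z$ is the union of $\overline{F\setminus M}\times D_1$ and the fibration over $D_2$ with word $W$. The piece $Z$ does not depend on $k$. It is attached to $N_k$ along
$$(\partial M\times D_1)\ \cup\ \big(M\times(D_1\cap D_2)\big),$$
which is a neighborhood of the binding and of one page in $\partial N_k$.

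The open books $\partial N_k$ and $\partial N_l$ have the same monodromy. So there is an orientation-preserving diffeomorphism $\partial N_k\to\partial N_l$ that is the identity on this neighborhood. If $N_k$ and $N_l$ have isomorphic intersection forms, it extends to a homeomorphism $N_k\to N_l$ by (T5). Together with the identity of $Z$, this gives a homeomorphism $X_k\to X_l$.

### Step 5. Each diffeomorphism type occurs for finitely many $k$

We claim that
$$\langle c_1(X_k),H_2(X_k)\rangle=k\mathbb Z.\tag{4}$$
The curves in $QW$ have winding number $0$. By (T2), the curves $t_e^k(a_i)$ have winding numbers divisible by $k$. So by (T3) every value of $c_1(X_k)$ is divisible by $k$.

Conversely, since $t_e^k(a_4)\subset M$, there is a relation $[t_e^k(a_4)]-\sum n_i[a_i]=0$ with $n_i\in\mathbb Z$. All five curves are vanishing cycles of $X_k$, so this relation defines a class in $H_2(X_k)$. On this class $c_1(X_k)$ takes the value $w(t_e^k(a_4))$, which is $\pm k$ by (1). This proves (4).

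Fix $l$, and choose finitely many embedded closed connected surfaces $\Sigma_i\subset X_l$, of genera $g_i\ge1$, whose classes generate $H_2(X_l)$. Suppose that $X_k$ is diffeomorphic to $X_l$, with either orientation. By (4), $c_1(X_k)$ evaluates to a nonzero multiple of $k$ on the image of some $\Sigma_i$. Then (T4) gives
$$k\le\max_i\big(2g_i-2+|\Sigma_i\cdot\Sigma_i|\big).$$
So only finitely many $X_k$ are diffeomorphic to $X_l$.

### Conclusion

By Step 4, infinitely many of the $X_k$ are homeomorphic to one another. By Step 5, infinitely many of those are pairwise non-diffeomorphic. By Step 3, they are Stein fillings of the canonical contact structure on the link of $V_m$, and each has fundamental group $G$. ∎
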